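\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\inv}{^{-1}}
\newcommand{\Lzero}{\mathrm{L}^{0}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\MAlg}{\mathrm{MAlg}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}

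\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}
\newtheorem*{question*}{Question}

\title{Polish full groups of equivalence relations are orbit full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a converse to the theorems of Carderi--Le Ma\^itre and of Hoareau on orbit full groups. If the full group of a Borel equivalence relation on a finite or $\sigma$-finite measured space is Polishable, then it is the orbit full group of a continuous action of a Polish group on a locally compact space, preserving a Radon measure. We deduce that a Borel equivalence relation is reducible to a Polish group action on a conull set if and only if the full group of its product with the complete relation on $[0,1]$ is Polishable. We also show that orbit full groups are complete invariants of orbit equivalence for ergodic actions of arbitrary Polish groups preserving a finite or locally finite measure. Finally, we characterize orbit full groups among Polishable full groups, and we give an ergodic Polish full group which is not an orbit full group.
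\end{abstract}

\tableofcontents

\section{Introduction}

Full groups go back to Dye (\cite{Dye59}, \cite{Dye63}), who used them to encode the partition of a measured space into orbits. Throughout the paper, $(X,\lambda)$ is a standard Borel space with a non-zero atomless $\sigma$-finite measure, which may be finite or infinite, and $\mu$ is a probability measure equivalent to $\lambda$. The group $\Aut(X,\lambda)$ of measure-preserving bijections, taken up to null sets, is Polish for the weak topology.

\begin{defi}
A subgroup $\GG$ of $\Aut(X,\lambda)$ is a \textbf{full group} if it contains every $T\in\Aut(X,\lambda)$ which agrees with an element of $\GG$ on each piece of some countable Borel partition. It is \textbf{Polishable} if it has a Polish group topology refining the weak topology. The \textbf{full group of an equivalence relation} $\cR$ on $X$ is
\[
[\cR]=\{T\in\Aut(X,\lambda)\mid (x,Tx)\in\cR\text{ for almost every }x\}.
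\]
An \textbf{orbit full group} is a group $[\cR_G]$, where $\cR_G$ is the orbit equivalence relation of a Borel action of a Polish group $G$. The action need not preserve the measure or its class.
\end{defi}

For an ergodic full group, Polishability is a property of the abstract group, because every Polish group topology on it refines the weak topology (\cite[Thm.~4.7]{CLM16}, \cite[Thm.~6.4]{Hoa25}).

The countable theory rests on the fact that three classes coincide: full groups which are Polish for the uniform topology, full groups of countable measure-preserving equivalence relations, and orbit full groups of measure-preserving actions of countable groups. The last identification is the theorem of Feldman and Moore \cite{FM77}. Beyond countable groups, Carderi and Le Ma\^itre proved that orbit full groups on a probability space are Polishable \cite[Thm.~3.17]{CLM16}. Hoareau obtained the same for an infinite measure, when the action is continuous and the measure is locally finite \cite[Thm.~5.5]{Hoa25}.

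These theorems start from a group action. We ask whether the action can be recovered from the mere existence of a Polish topology, and we determine exactly when it can. The answer involves the following notion.

\begin{defi}\label{def: saturated}
The \textbf{barycenter} of a random element $\bP$ of $\Aut(X,\lambda)$ is the probability measure on $X^2$ given by
\[
m(\bP)(B)=\EE\,\mu(\{x\mid (x,\bP x)\in B\}).
\]
A Polishable full group $\GG$ is \textbf{saturated} if, whenever $m(\bP)$ is absolutely continuous with respect to $m(\bQ)$ and $\bQ\in\GG$ almost surely, we also have $\bP\in\GG$ almost surely.
\end{defi}

Our main result is a Feldman--Moore theorem for Polish full groups. It does not assume ergodicity.

\begin{thmi}[see Section~\ref{sec: identification}]\label{thmA}
For a full group $\GG\leqslant\Aut(X,\lambda)$, the following are equivalent:
\begin{enumerate}[(1)]\setlength\itemsep{0em}
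\item $\GG$ is Polishable and is the full group of a universally measurable equivalence relation;
\item $\GG$ is Polishable and saturated;
\item up to an isomorphism of measured spaces, $\GG$ is the orbit full group of a continuous action of a Polish group on a locally compact Polish space, preserving a Radon measure;
\item $\GG$ is an orbit full group.
\end{enumerate}
When $\lambda$ is finite, the space in (3) can be taken compact.
\end{thmi}

So the theory developed in \cite{CLM16} and \cite{Hoa25} applies to every Polishable full group of a Borel or analytic equivalence relation. The implication (4)$\Rightarrow$(3) also shows that invariance and local finiteness of the measure can always be achieved without changing the full group, provided one changes the acting group. For a fixed acting group, locally finite models may fail to exist (\cite{HLM24}, see also \cite[Ex.~5.13]{Hoa25}).

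We then pass from the full group to the relation itself. Two equivalence relations are \textbf{orbit equivalent} if one is carried onto the other by a Borel bijection between conull sets which preserves the measures up to a constant factor.

\begin{thmi}[see Section~\ref{sec: Borel relations}]\label{thmB}
Let $\cR$ be a Borel equivalence relation on $(X,\lambda)$ whose full group is ergodic and is not the full group of a countable Borel equivalence relation. Then $[\cR]$ carries a Polish group topology if and only if $\cR$ is orbit equivalent to a continuous action of a Polish group on a locally compact Polish space, preserving a Radon measure.
\end{thmi}

Deciding which Borel equivalence relations are reducible to Polish group actions is a basic problem of descriptive set theory. Kechris and Louveau showed that the relation $E_1$ is not \cite{KL97}. For the relation associated with an analytic ideal on $\N$, it follows from their work and from Solecki's \cite{Sol99} that reducibility is equivalent to Polishability of the ideal. Up to a null set, we obtain a criterion of the same kind for every Borel equivalence relation. We write $\cI$ for the equivalence relation on $[0,1]$ with a single class.

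\begin{thmi}[see Section~\ref{sec: Borel relations}]\label{thmC}
Let $\cR$ be a Borel equivalence relation on a standard Borel space $Y$, and let $\nu$ be any Borel probability measure on $Y$. Endow $Y\times[0,1]$ with $\nu\otimes\Leb$. The following are equivalent:
\begin{enumerate}[(1)]\setlength\itemsep{0em}
\item on a conull Borel set, $\cR$ is Borel reducible to the orbit equivalence relation of a Borel action of a Polish group;
\item on a conull Borel set, $\cR$ is Borel reducible to the orbit equivalence relation of a Polish groupoid;
\item $[\cR\times\cI]$ is Polishable;
\item $\cR\times\cI$ is orbit equivalent to a continuous probability measure-preserving action of a Polish group on a compact metrizable space.
\end{enumerate}
\end{thmi}

Our groupoids are not assumed to be open. For open ones, Chen proved (2)$\Rightarrow$(1) without discarding a null set \cite{Che19}.

Orbit full groups are known to be complete invariants of orbit equivalence for ergodic actions of locally compact groups (\cite[Thm.~3.26]{CLM16}, \cite[Thm.~5.23]{Hoa25}). We remove local compactness. Call an action of a Polish group on $(X,\lambda)$ \textbf{regular} if it preserves $\lambda$ and is continuous for a compatible Polish topology in which $\lambda$ is locally finite. When $\lambda$ is finite, every measure-preserving Borel action is regular, by \cite[Thm.~5.2.1]{BK96}.

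\begin{thmi}[see Section~\ref{sec: invariants}]\label{thmD}
Consider ergodic regular actions of two Polish groups $G$ and $H$ on $(X,\lambda)$. Every group isomorphism $[\cR_G]\to[\cR_H]$ is the conjugation by an orbit equivalence between $\cR_G$ and $\cR_H$.
\end{thmi}

Finally, saturation cannot be omitted from Theorem~\ref{thmA}.

\begin{thmi}[see Section~\ref{sec: exotic}]\label{thmE}
Whether $\lambda$ is finite or infinite, there is an ergodic Polishable full group $\HH\neq\Aut(X,\lambda)$ which is contained in no orbit full group other than $\Aut(X,\lambda)$.
\end{thmi}

For a finite measure, $\HH$ is the group of all $T$ such that $S^nTS^{-n}\to\id$ weakly as $n\to+\infty$, where $S$ is the Bernoulli shift. It is a one-sided version of Gordin's homoclinic group \cite{Gor93}.

The main implication, (2)$\Rightarrow$(3) in Theorem~\ref{thmA}, is proved in three steps. In Section~\ref{sec: barycenters} we show that a random element of $\GG$ is close to the identity with high probability as soon as it has the same barycenter as one which is very close to the identity. This is a category argument, in the spirit of Kalton's Orlicz--Pettis theorem for groups \cite{Kal71}. In Section~\ref{sec: entourages}, the Hahn--Banach theorem turns this into a pointwise description of the topology, by a uniform structure on a dense countable subrelation. In Section~\ref{sec: action} we complete a countable group of uniformly continuous bijections and realize the completion spatially, by the method of Glasner, Tsirelson and Weiss \cite{GTW05}. A matching argument then shows that a well-chosen model has the right full group.

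We do not know whether the null sets in Theorem~\ref{thmC} can be dispensed with.

\begin{question*}
Let $\cR$ be a Borel equivalence relation such that $[\cR\times\cI]$ is Polishable for every probability measure $\nu$. Is $\cR$ Borel reducible to a Polish group action?
\end{question*}

\section{Prerequisites}

\subsection{About Polish groups and countable equivalence relations}

We use the following standard facts freely (see \cite{Kec95} and \cite{BK96}). A continuous injection between Polish spaces is a Borel isomorphism onto a Borel set. A Borel homomorphism between Polish groups is continuous, and a continuous bijective one is a homeomorphism. In particular, a Polishable full group has only one Polish group topology refining the weak topology, \emph{which we always denote by $\tau$}. The two-sided completion of a separable metrizable group is Polish. A continuous homomorphism from a dense subgroup of a Polish group to a Polish group extends continuously to the whole group.

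For a Polish space $Z$, the space $\Lzero(X,Z)$ of measurable maps is Polish for convergence in $\mu$-measure. The map $(f,T)\mapsto f\circ T$ is continuous on $\Lzero(X,Z)\times\Aut(X,\lambda)$. In particular $\Aut(X,\lambda)$ acts continuously on the measure algebra $\MAlg(X,\mu)$.

The identity counts as an involution. We view an involution $U$ as a matching, with edges $\{x,Ux\}$ for $x\in\supp U$. We need three combinatorial facts.
\begin{itemize}\setlength\itemsep{0em}
\item A countable Borel equivalence relation is a countable union of graphs of Borel involutions \cite{FM77}.
\item A Borel family of finite sets, each contained in a class of such a relation, has a Borel subfamily which is maximal among the pairwise disjoint ones \cite[Lem.~7.3]{KM04}.
\item A Borel multigraph of degree at most $2$ is the edge-disjoint union of three Borel matchings (apply \cite[Prop.~4.6]{KST99} to the line graph).
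\end{itemize}

\subsection{Cutting in Polishable full groups}

Let $\varphi$ be a measure-preserving injection defined on a set of finite measure. Almost every maximal chain $x,\varphi x,\varphi^2x,\dots$ which has a first or a last point is finite. Sending the last point of each such chain to the first one, and fixing the points outside the domain and the range, extends $\varphi$ to an element of $\Aut(X,\lambda)$. We call this \textbf{closing up} $\varphi$.

For $T\in\Aut(X,\lambda)$ and $A$ of finite measure, let $T^A$ be obtained by closing up the restriction of $T$ to $A\cap T\inv A$. It is supported in $A$ and lies in every full group containing $T$. We write $\GG_A=\{T\in\GG\mid\supp T\subseteq A\}$.

\begin{lem}\label{lem: cutting}
Let $\GG$ be a Polishable full group.
\begin{enumerate}[(1)]\setlength\itemsep{0em}
\item For every $\tau$-neighbourhood $V$ of $\id$ there is $\delta>0$ such that $V$ contains every $T\in\GG$ with $\mu(\supp T)\leqslant\delta$.
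\item If $A$ has finite measure and $T_n\to\id$ for $\tau$, then $T_n^A\to\id$ for $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $\mu(\supp T_n)\to0$. The full group generated by the $T_n$ is Polish for the uniform topology. Its inclusion in $(\GG,\tau)$ is Borel, since both Borel structures come from the weak topology. It is therefore continuous, and $T_n\to\id$ for $\tau$.

(2) Let $U_n\in\GG$ be the involution exchanging $T_nx\in T_nA\setminus A$ with $T_n^Ax\in A\setminus T_nA$, for $x\in A\setminus T_n\inv A$. Its support has measure $2\lambda(A\setminus T_n\inv A)\to0$, so $U_nT_n\to\id$ by (1). Moreover $U_nT_n$ preserves $A$ and agrees with $T_n^A$ on $A$. The groups $\GG_A$, $\GG_{X\setminus A}$ and the stabilizer of $A$ are weakly closed in $\GG$, hence Polish for $\tau$. Multiplication is a continuous bijective homomorphism from $\GG_A\times\GG_{X\setminus A}$ onto this stabilizer, so it is a homeomorphism. Thus $T_n^A\to\id$.
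\end{proof}

\subsection{Orbit full groups}

A \textbf{Polish groupoid} is a groupoid whose sets of arrows and of units are Polish spaces, with continuous structure maps. Two units are in the same orbit if an arrow joins them. A Borel action of a Polish group $G$ on $Z$ can be made continuous \cite[Thm.~5.2.1]{BK96}, and then gives the Polish groupoid $G\times Z$.

The next proposition is the easy direction of our theorems. Its first assertion follows the construction of \cite{CLM16} and \cite{Hoa25}, except that we keep track of the weak topology, which makes local finiteness unnecessary. The argument for the second comes from \cite[Sec.~7.1]{BK96}.

\begin{prop}\label{prop: easy}
Let $\mathcal G$ be a Polish groupoid with unit space $Z$, and let $p:X\to Z$ be Borel. Let $\cR$ be the relation ``$p(x)$ and $p(y)$ are in the same orbit''. Then $[\cR]$ is Polishable, and the restriction of $\cR$ to some conull Borel set is Borel.
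\end{prop}

\begin{proof}
Let $s$ and $r$ be the source and range maps. The set
\[
\widetilde{[\cR]}=\{(f,T)\in\Lzero(X,\mathcal G)\times\Aut(X,\lambda)\mid s\circ f=p,\ r\circ f=p\circ T\}
\]
is closed, and is a Polish group for the product $(f,T)(f',T')=((f\circ T')f',TT')$. The second projection is a continuous homomorphism, whose image is $[\cR]$ by the Jankov--von Neumann theorem. The quotient topology makes $[\cR]$ Polishable.

Let $H_z$ be the isotropy group of a unit $z$, a closed subset of $\mathcal G$. For $O$ open, $\{z\mid H_z\cap O\neq\emptyset\}$ is analytic. So $z\mapsto H_z$ is Borel, for the Effros structure, on a $p_*\mu$-conull Borel set $Z_0$. For $g\in s\inv(Z_0)$, the closed set $gH_{s(g)}$ consists of the arrows with the same source and range as $g$, and it depends on $g$ in a Borel way. If $c$ is a Borel selector for non-empty closed sets, then $(s,r)$ maps the Borel set $\{g\in s\inv(Z_0)\mid c(gH_{s(g)})=g\}$ injectively onto the part of the orbit relation lying in $Z_0\times Z$. This part is therefore Borel.
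\end{proof}

We will tacitly replace such a relation by a Borel one which agrees with it on a conull set.

\begin{rem}\label{rem: regular}
For an action of $G$ on $X$, we identify $\widetilde{[\cR_G]}$ with the set of $f\in\Lzero(X,G)$ such that $\Phi(f):x\mapsto f(x)x$ belongs to $\Aut(X,\lambda)$. If the action is regular, convergence in measure in this set implies weak convergence of the images under $\Phi$ (\cite[Prop.~2.9]{CLM16}, \cite[Prop.~3.13]{Hoa25}). The Polish topology of $\widetilde{[\cR_G]}$ is then that of convergence in measure, and $\tau$ is the topology of orbital convergence in measure.
\end{rem}

\subsection{Matchings}

We need an approximate version of Hall's marriage theorem. It relies on the fact that a Borel graph of bounded degree has, for each $k$, a Borel matching with no augmenting path of length at most $2k+1$ (Elek and Lippner \cite{EL10}; see also \cite{LN11}).

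\begin{lem}\label{lem: Hall}
Let $B,C\subseteq X$ have finite measure, and let $(\varphi_i)_{i\in\N}$ be measure-preserving Borel injections from Borel subsets of $B$ into $C$. Put $N(D)=\bigcup_i\varphi_i(D)$, and assume that $\lambda(N(D))\geqslant\lambda(D)$ for every Borel $D\subseteq B$. Then there are Borel sets $B'\subseteq B$, with $\lambda(B\setminus B')$ arbitrarily small, admitting a Borel injection $\varphi:B'\to C$ such that $\varphi(x)\in\{\varphi_i(x)\mid i\in\N\}$ for all $x\in B'$.
\end{lem}

\begin{proof}
Put $N_n(D)=\bigcup_{i\leqslant n}\varphi_i(D)$ and $\delta_n=\sup_D(\lambda(D)-\lambda(N_n(D)))$. We first show that the non-increasing sequence $(\delta_n)$ tends to $0$. Otherwise there are $\varepsilon>0$ and sets $D_n$ with $\lambda(D_n)\geqslant\lambda(N_n(D_n))+\varepsilon$. Along a subsequence, the indicator functions of $D_n$ and $N_n(D_n)$ have weak limits $u$ and $v$ in $\mathrm L^2$. Then $\int u\geqslant\int v+\varepsilon$, and $v\circ\varphi_i\geqslant u$ on the domain of each $\varphi_i$. Thus $N(\{u>t\})\subseteq\{v>t\}$ up to a null set. Integrating the hypothesis over $t>0$ gives $\int v\geqslant\int u$, a contradiction.

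Consider the bipartite graph on the disjoint union of $B$ and $C$ defined by $\varphi_0,\dots,\varphi_n$, and a Borel matching with no augmenting path of length at most $2k+1$. Let $B_0$ be the set of unmatched points of $B$. Let $B_{j+1}$ consist of $B_0$ and of the partners of the points of $N_n(B_j)$. For $j\leqslant k$ every point of $N_n(B_j)$ is matched, so
\[
\lambda(B_{j+1})=\lambda(B_0)+\lambda(N_n(B_j))\geqslant\lambda(B_0)+\lambda(B_j)-\delta_n.
\]
Summing over $j<k$ gives $\lambda(B_0)\leqslant\delta_n+\lambda(B)/k$.
\end{proof}

\section{Barycenters of random bijections}\label{sec: barycenters}

\subsection{Saturated full groups}

Random variables are Borel maps on $\Omega=[0,1]^\N$ with the product Lebesgue measure. We call one \textbf{simple} if it takes finitely many values and depends on finitely many coordinates. Given finitely many simple variables, new independent ones are thus always available. We denote by $\|\cdot\|$ the total variation norm of measures.

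The following lemma is the only place where the proof of Theorem~\ref{thmA} uses the equivalence relation in condition~(1).

\begin{lem}\label{lem: saturated}
If $\cR$ is a universally measurable equivalence relation and $[\cR]$ is Polishable, then $[\cR]$ is saturated.
\end{lem}

\begin{proof}
Suppose $\bQ\in[\cR]$ almost surely. Every Borel set containing $\cR$ is $m(\bQ)$-conull. Since $\cR$ is $m(\bQ)$-measurable, it contains an $m(\bQ)$-conull Borel set $B$. If $m(\bP)\ll m(\bQ)$ then $m(\bP)(B)=1$. So almost surely $(x,\bP x)\in B$ for almost every $x$.
\end{proof}

If $\GG$ is Polishable and saturated, then so is $\GG_A$, viewed as a full group on a non-null set $A$. Indeed it is $\tau$-closed, and random bijections of $A$ can be extended by the identity.

\subsection{Barycenters control the topology}

In this subsection $\lambda=\mu$ is a probability measure, and $\GG$ is Polishable and saturated. Let $\rho$ be a complete compatible metric on $(\GG,\tau)$, and let $\rho_w$ be one on $\Aut(X,\mu)$, both bounded by $1$. Given $W\subseteq\GG$, a simple random element of $\GG$ is \textbf{$W$-balanced} if it has the same barycenter as a simple random element with values in $W$. Our goal is the following.

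\begin{prop}\label{prop: key}
For every $\tau$-neighbourhood $V$ of $\id$ and every $c>0$, there is a $\tau$-neighbourhood $W$ of $\id$ such that every $W$-balanced $\bS$ satisfies $\PP(\bS\notin V)<c$.
\end{prop}

We first show that the effect of a balanced perturbation on a barycenter can be imitated by a perturbation which is really small.

\begin{lem}\label{lem: shadow}
Let $\bP,\bB,\bQ$ be simple random elements of $\GG$, and let $\varepsilon>0$. There is a $\tau$-neighbourhood $W$ of $\id$ with the following property. For every $W$-balanced $\bS$ independent of $(\bP,\bB)$, there is a simple random element $\bQ'$ of $\GG$ such that
\[
\rho(\bQ',\bQ)\leqslant\varepsilon\quad\text{and}\quad
\|m(\bB\bS\bB\inv\bP)-m(\bQ')\|\leqslant\|m(\bP)-m(\bQ)\|+\varepsilon.
\]
\end{lem}

\begin{proof}
Let $(\bP,\bB)$ take the value $(P_j,B_j)$ with probability $p_j$, for $1\leqslant j\leqslant J$. Define
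\[
q_j(x,y)=\frac{p_j\mathbf 1_{P_jx=y}}{\sum_ip_i\mathbf 1_{P_ix=y}},
\]
and $q_j(x,y)=p_j$ where the denominator vanishes. These Borel functions take finitely many values, add up to $1$, and satisfy $q_j\,m(\bP)=p_j\,m(P_j)$. For a value $Q$ of $\bQ$ and $u\in[0,1)$, partition $X$ into the sets
\[
A_j(Q,u)=\Big\{y\;\Big|\;\sum_{i<j}q_i(Q\inv y,y)\leqslant u<\sum_{i\leqslant j}q_i(Q\inv y,y)\Big\}.
\]
Only finitely many partitions arise. For $T\in\GG$ put
\[
R(Q,u,T)=\prod_j(B_jTB_j\inv)^{A_j(Q,u)}.
\]
By Lemma~\ref{lem: cutting}, we can choose $W$ so that the following hold for all $T\in W$ and all $(Q,u)$. First, $\rho(R(Q,u,T)Q,Q)\leqslant\varepsilon$. Second, outside a set of measure at most $\varepsilon/2$, the map $R(Q,u,T)$ agrees with $B_jTB_j\inv$ on each $A_j(Q,u)$.

Let $\bT$ be simple and $W$-valued with $m(\bT)=m(\bS)$. Take $u$ uniform in $[0,1)$, with $\bQ,u,\bT$ independent, and set $\bQ'=R(\bQ,u,\bT)\bQ$. On finite signed measures $\sigma$ on $X^2$ such that the second marginal of $|\sigma|$ is absolutely continuous, consider the operator
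\[
K\sigma=\sum_j\EE\,(\id\times B_j\bT B_j\inv)_*(q_j\sigma).
\]
It is a contraction. It depends on $\bT$ only through the laws of the points $\bT y$ for almost every $y$, that is, through $m(\bT)$. We may therefore compute it with $\bS$ in place of $\bT$, and independence gives $Km(\bP)=m(\bB\bS\bB\inv\bP)$.

On the other hand, $Km(\bQ)$ is the law of $(x,B_j\bT B_j\inv\bQ x)$, where $x$ is an independent point of law $\mu$ and $j$ is the index such that $\bQ x\in A_j(\bQ,u)$. This pair equals $(x,\bQ'x)$ with probability at least $1-\varepsilon/2$. Hence $\|Km(\bQ)-m(\bQ')\|\leqslant\varepsilon$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: key}]
Suppose that for every $W$ there is a $W$-balanced $\bS$ with $\PP(\bS\notin V)\geqslant c$. These are conditions on the law of $\bS$, so $\bS$ can be taken independent of any given finite family of simple variables. For every Borel set $A$,
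\[
\EE\,\mu(A\setminus\bS\inv A)=m(\bS)(A\times(X\setminus A))\leqslant\sup_{T\in W}\mu(A\setminus T\inv A).
\]
So as $W$ shrinks, $\bS$ tends to $\id$ in probability \emph{for the weak topology}.

As in the definition of the graph $G_0$ of \cite{KST99}, fix words $s_n\in\{0,1\}^n$ such that every finite word is a prefix of some $s_n$. We construct simple random elements $\bS_n$, $\bP_s$ and $\bQ^k_s$ of $\GG$, for finite words $s$ and $k\leqslant|s|$. We put $\bP_\emptyset=\id$, and always $\bQ_s^{|s|}=\bP_s$. At step $n$ we choose $\bS_n$ with $\PP(\bS_n\notin V)\geqslant c$, and for $|s|=n$ and $k\leqslant n$ we set
\[
\bP_{s0}=\bP_s,\qquad\bP_{s1}=\bP_{s_n}\bS_n\bP_{s_n}\inv\bP_s,\qquad\bQ^k_{s0}=\bQ^k_s.
\]
We take $\bS_n$ independent of the earlier variables, and $W$-balanced for a small enough $W$. By the previous paragraph and finitely many applications of Lemma~\ref{lem: shadow}, we can then choose the $\bQ^k_{s1}$ so that
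\begin{enumerate}[(a)]\setlength\itemsep{0em}
\item $\EE\,\rho_w(\bP_{s1},\bP_s)\leqslant2^{-n}$;
\item $\rho(\bQ^k_{s1},\bQ^k_s)\leqslant2^{-n}$;
\item $\|m(\bP_{s1})-m(\bQ^k_{s1})\|\leqslant\|m(\bP_s)-m(\bQ^k_s)\|+2^{-n}$.
\end{enumerate}

Let $a\in\{0,1\}^\N$. By (a), $\bP_{a|n}$ converges in $\Lzero(\Omega,\Aut(X,\mu))$ to some $\bP_a$, which depends continuously on $a$. By (b), $\bQ^k_{a|n}$ converges for $\tau$ to a random element $\bQ^k_a$ \emph{of $\GG$}. In both cases the barycenters converge on Borel rectangles. The total variation norm can be computed from finite partitions into rectangles, so (c) gives
\[
\|m(\bP_a)-m(\bQ^k_a)\|\leqslant2^{1-k}\qquad\text{for all }k.
\]
Hence $m(\bP_a)\ll\sum_{k\geqslant1}2^{-k}m(\bQ^k_a)$. The right-hand side is the barycenter of a random element of $\GG$, so saturation gives $\bP_a\in\GG$ almost surely.

Thus $a\mapsto\bP_a$ takes its values in the Polish group $\Lzero(\Omega,(\GG,\tau))$. It is Borel as a map into this group, which injects continuously into $\Lzero(\Omega,\Aut(X,\mu))$. Choose an open neighbourhood $\mathcal V$ of the identity in $\Lzero(\Omega,(\GG,\tau))$ such that every $\bS\in\mathcal V\inv\mathcal V$ satisfies $\PP(\bS\notin V)<c$. Countably many left translates of $\mathcal V$ cover the group. So the preimage of one of them is comeager in a cylinder, which we may take to be defined by some $s_n$. This preimage contains both $s_n0t$ and $s_n1t$ for some $t\in\{0,1\}^\N$.

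The elements $\bP_{s_n0t}$ and $\bP_{s_n1t}$ are obtained from $\bP_{s_n}$ and $\bP_{s_n}\bS_n$ by the same sequence of left multiplications. Therefore
\[
\bS_n=\bP_{s_n0t}\inv\bP_{s_n1t}\in\mathcal V\inv\mathcal V,
\]
which contradicts $\PP(\bS_n\notin V)\geqslant c$.
\end{proof}

\section{Entourages}\label{sec: entourages}

In this section $\GG$ is Polishable and saturated, and $\cS$ is a countable measure-preserving Borel equivalence relation with $[\cS]\leqslant\GG$. We endow $[\cS]$ with the topology induced by $\tau$.

\begin{defi}
For a Borel set $E\subseteq\cS$ and $T\in[\cS]$, put $\omega_E(T)=\mu(\{x\mid(x,Tx)\notin E\})$. We call $E$ an \textbf{entourage} if it is symmetric, contains the diagonal $\Delta$, and $\omega_E(T)\to0$ as $T\to\id$ in $([\cS],\tau)$.
\end{defi}

This notion does not depend on $\mu$. Entourages are stable under finite intersections, and under $E\mapsto(T\times T)E$ for $T\in[\cS]$. Since $\tau$ refines the weak topology, for every Borel set $A$ the set
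\[
E_A=\{(x,y)\in\cS\mid x\in A\Leftrightarrow y\in A\}
\]
is an entourage. We will show that there are enough entourages to determine $\tau$ on $[\cS]$.

\subsection{Small involutions}

Assume in this subsection that $\lambda=\mu$ is a probability measure. A \textbf{piece} of $T\in[\cS]$ is an involution $U$ such that $Ux\in\{x,Tx,T\inv x\}$ almost everywhere.

\begin{lem}\label{lem: pieces}
For every $\tau$-neighbourhood $V$ of $\id$ there is a $\tau$-neighbourhood $W$ of $\id$ such that all pieces of elements of $W\cap[\cS]$ lie in $V$.
\end{lem}

\begin{proof}
Let $W$ be symmetric and given by Proposition~\ref{prop: key} with $c=1/4$. Let $U$ be a piece of $T\in W\cap[\cS]$. Consider the multigraph with one edge $\{x,Tx\}$ for each $x\in\supp T$. Remove one copy of each edge of $U$, and split what remains into involutions $U_1,U_2,U_3$. Then
\[
m(U)+m(U_1)+m(U_2)+m(U_3)=m(T)+m(T\inv)+2m(\id),
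\]
since both sides agree off the diagonal and have the same first marginal. So a uniformly chosen term of $(U,U_1,U_2,U_3)$ is $W$-balanced. It lies outside $V$ with probability less than $1/4$, which forces $U\in V$.
\end{proof}

Endow $\cS$ with its usual measure $M(B)=\int|\{y\mid(x,y)\in B\}|\,d\mu(x)$, which is invariant under the flip. For an involution $U\in[\cS]$, let $e_U\in\mathrm L^1(\cS,M)$ be the indicator function of its graph minus $\Delta$, so that $\|e_U\|_1=\mu(\supp U)$. The \textbf{mean} of a simple random involution $\bU$ is $\EE\,e_{\bU}$. It is a symmetric function with finitely many values, and it determines $m(\bU)$.

Let $\theta:\cS\to[0,1]$ be a symmetric Borel function with finitely many values. To \textbf{thin} $\bU$ by $\theta$, draw an independent uniform $u\in[0,1]$ and keep only the edges of $\bU$ on which $\theta>u$. This gives a simple random piece of $\bU$, and multiplies the mean by $\theta$. Below we use the convention $0/0=0$.

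\begin{prop}\label{prop: local involutions}
For every $\tau$-neighbourhood $V$ of $\id$ there is an entourage $E$ such that every involution whose graph is contained in $E$ belongs to $V$.
\end{prop}

\begin{proof}
All involutions in this proof belong to $[\cS]$. We may assume that one of them is outside $V$, as otherwise $E=\cS$ works. We make the following choices of $\tau$-neighbourhoods of $\id$.
\begin{itemize}\setlength\itemsep{0em}
\item $V_1$ satisfies $V_1^2\subseteq V$, and $\delta>0$ is such that $\mu(\supp T)\leqslant2\delta$ implies $T\in V_1$.
\item $W$ is given by Proposition~\ref{prop: key} for $V_1$ and $c=1/16$.
\item $O_0=W$ and $O_j^{2^j+1}\subseteq O_{j-1}$, so that $O_1^2O_2^4\cdots O_J^{2^J}\subseteq W$ for every $J$.
\item $W_j$ is given by Lemma~\ref{lem: pieces} for $O_j$.
\end{itemize}
In the real space $\mathrm L^1(\cS,M)$, let $\mathcal A$ be the convex hull of $\{e_U\mid U\notin V\}$ and let $\mathcal C_j$ be the convex hull of $\{e_U\mid U\in W_j\}$. Let $\mathcal B$ be the convex set of all $f$ which are bounded above by a finite sum $\sum_{j=1}^J2^jw_j$ with $w_j\in\mathcal C_j$.

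\begin{claim}
The distance between $\mathcal A$ and $\mathcal B$ is at least $\delta$.
\end{claim}

\noindent\textbf{Proof of Claim.}
Otherwise there are $a\in\mathcal A$ and $w=\sum_{j\leqslant J}2^jw_j$ such that $b=\min(a,w)$ satisfies $\|a-b\|_1<\delta$. Note that $\sum_yb(x,y)\leqslant1$ for almost every $x$. We build two simple random involutions of mean $b/8$.

For the first, start from a random involution of mean $a$ with values outside $V$, and thin it by $b/a$. The expected measure of the set on which it is modified is $\|a-b\|_1<\delta$. With probability at least $1/2$ this measure is at most $2\delta$, and the result is then outside $V_1$. Now replace the result by $\id$, independently with probability $7/8$. We obtain $\bS$ of mean $b/8$ with $\PP(\bS\notin V_1)\geqslant1/16$.

For the second, take a finite independent family $(\bU_i)$ which has, for each $j\leqslant J$, exactly $2^j$ members of mean $w_j$ with values in $W_j$. Thin them independently by $b/(4w)$, obtaining $(\bU'_i)$. The means of the $\bU'_i$ add up to $b/4$, so
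\[
\sum_i\PP(x\in\supp\bU'_i)\leqslant1/4\qquad\text{for almost every }x.
\]
Delete from each $\bU_i'$ the edges which meet the support of another $\bU'_k$. By independence, an edge which is present in $\bU'_i$ survives with conditional probability at least $1/2$. The surviving edges form a random involution of mean $b'\geqslant b/8$. Thinning it by $b/(8b')$ gives $\bT$ of mean $b/8$. Now $\bT$ is a product of pieces of the $\bU_i$ with disjoint supports, so it takes its values in $O_1^2\cdots O_J^{2^J}\subseteq W$.

Hence $\bS$ is $W$-balanced, which contradicts the choice of $W$.\hfill$\diamondsuit$

\medskip
By the Hahn--Banach theorem there is $h\in\mathrm L^\infty(\cS,M)$ with $\|h\|_\infty\leqslant1$ and
\[
\inf_{a\in\mathcal A}\langle h,a\rangle\geqslant\delta+\sup_{f\in\mathcal B}\langle h,f\rangle.
\]
Since $\mathcal B$ contains all non-positive functions, $h\geqslant0$. The left-hand side is at most $1$. Therefore
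\[
\langle h,e_U\rangle\geqslant\delta\ \text{ if }U\notin V,\qquad\langle h,e_U\rangle\leqslant2^{-j}\ \text{ if }U\in W_j.
\]
These inequalities are unchanged if we average $h$ with its flip, so we take $h$ Borel and symmetric. Put $E=\{h<\delta\}\cup\Delta$. An involution $U$ with graph in $E$ has $\langle h,e_U\rangle<\delta$, so it lies in $V$.

Finally, the edges $\{x,Tx\}$ of any $T\in[\cS]$ are covered by three pieces $U_1,U_2,U_3$ of $T$, and then $\omega_E(T)\leqslant\delta\inv\sum_i\langle h,e_{U_i}\rangle$. By Lemma~\ref{lem: pieces}, this tends to $0$ as $T\to\id$. So $E$ is an entourage.
\end{proof}

\subsection{A pointwise description of the topology}

We now allow $\lambda$ to be infinite again.

\begin{thm}\label{thm: local}
\begin{enumerate}[(1)]\setlength\itemsep{0em}
\item Every entourage $E$ has a \textbf{square root}, that is, an entourage $F$ with $F\circ F\subseteq E$.
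\item There is a countable family $\cE_0$ of entourages such that a sequence $(T_n)$ in $[\cS]$ tends to $\id$ for $\tau$ if and only if $\omega_E(T_n)\to0$ for every $E\in\cE_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume first that $\lambda$ is finite, and normalize it so that $\lambda=\mu$.

(1) Choose neighbourhoods $V_n$ such that $\omega_E\leqslant2^{-n}$ on $V_n^2\cap[\cS]$, and entourages $F_n\subseteq E$ given by Proposition~\ref{prop: local involutions} for $V_n$. Call $(x,y,z)$ an $n$-triple if $(x,y),(y,z)\in F_n$ and $(x,z)\notin E$. Its three points are then distinct. Take a maximal Borel family of disjoint $n$-triples, and let $N_n$ be its union.

The involution $U$ exchanging $x$ and $y$ in each of these triples lies in $V_n$, and so does the involution $U'$ exchanging $y$ and $z$. As $U'Ux=z$, we get $\mu(N_n)\leqslant3\cdot2^{-n}$. The sets $Y_n=(\bigcap_{k<n}N_k)\setminus N_n$ thus partition a conull set. Put
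\[
F=\Delta\cup\bigcup_n(F_n\cap Y_n^2).
\]
By maximality $Y_n$ contains no $n$-triple, so $F\circ F\subseteq E$. For each $n$, the measure of $\{x\in Y_n\mid(x,Tx)\notin F\}$ tends to $0$ as $T\to\id$. So $F$ is an entourage.

(2) Let $(V_k)$ be a basis of neighbourhoods of $\id$, and let $E_k$ be given by Proposition~\ref{prop: local involutions} for $V_k$. Let $\cE_0$ be a countable family of entourages containing the $E_k$ and a square root of each of its members. Suppose that $\omega_E(T_n)\to0$ for all $E\in\cE_0$, and fix $k$. Choose an integer $L$ such that $\mu(\supp T)\leqslant2/L$ implies $T\in V_k$. Choose $F\in\cE_0$ whose $2L$-fold composition is contained in $E_k$.

In the $T_n$-orbits with more than $2L$ points, take a maximal Borel set $C$ of points at mutual distance at least $L$ along the orbits. Then $\mu(C)\leqslant1/L$. Remove the arrow $x\mapsto T_nx$ whenever $x\in C$ or $(x,T_nx)\notin F$, and close up what remains. The resulting bijection $T_n'$ differs from $T_n$ on a set of measure at most $1/L+\omega_F(T_n)$. Its orbits have at most $2L$ points, and any two points of the same orbit are $E_k$-related.

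A bijection with finite orbits is a product of two involutions preserving these orbits. Hence $T_n'\in V_k^2$, and $T_n\in V_k^3$ for large $n$. So $T_n\to\id$. The converse implication is the definition of an entourage.

\medskip
If $\lambda$ is infinite, partition $X$ into sets $X_m$ of positive finite measure, and apply the above to each $\GG_{X_m}$ and $\cS\cap X_m^2$. An entourage on $X$ restricts to an entourage on each $X_m$. Conversely, the union of a sequence of entourages, one on each $X_m$, is an entourage on $X$, by Lemma~\ref{lem: cutting}(2). This gives (1).

For (2), use the entourages $E\cup(\cS\cap(X\setminus X_m)^2)$, where $m\in\N$ and $E$ runs over the family obtained on $X_m$. If the corresponding quantities $\omega(T_n)$ tend to $0$, then for each $m$ we have $\lambda(X_m\setminus T_n\inv X_m)\to0$, and $T_n^{X_m}\to\id$ by the finite case. Now $T_n$ agrees with $\prod_{m\leqslant m_0}T_n^{X_m}$ outside a set of $\mu$-measure at most $\mu(\bigcup_{m>m_0}X_m)+o(1)$. Since $m_0$ is arbitrary, Lemma~\ref{lem: cutting}(1) gives $T_n\to\id$.
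\end{proof}

\section{From a Polish full group to a Polish group action}\label{sec: action}

Let $\GG$ be Polishable and saturated. Let $\cS$ be the orbit equivalence relation of a countable $\tau$-dense subgroup of $\GG$. Then $[\cS]$ is a dense subgroup of $\GG$.

\subsection{The group and its spatial model}

Fix a countable family $\mathcal F$ of Borel sets of finite measure which covers $X$ and separates points. Every entourage $E$ is a countable union of graphs of involutions: write $\cS$ as such a union, and keep only the edges lying in $E$. By closing off in countably many steps, we find a countable group $\Gamma\leqslant[\cS]$ generating $\cS$ and a countable family $\cE$ of entourages such that:
\begin{enumerate}[(i)]\setlength\itemsep{0em}
\item $\cE$ contains the family $\cE_0$ of Theorem~\ref{thm: local}, and $E_A$ for every $A\in\mathcal F$;
\item $\cE$ is $\Gamma$-invariant, is stable under finite intersections, and contains a square root of each of its members;
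\item each $E\in\cE$ is covered by the graphs of the elements of $\Gamma_E=\{\gamma\in\Gamma\mid\omega_E(\gamma)=0\}$.
\end{enumerate}
The sets $\Gamma_E$ are symmetric, $\gamma\Gamma_E\gamma\inv=\Gamma_{(\gamma\times\gamma)E}$, and $\Gamma_F^2\subseteq\Gamma_E$ when $F$ is a square root of $E$. So they form a countable basis at the identity for a group topology on $\Gamma$. This topology is Hausdorff because $\mathcal F$ separates points.

We let $G$ be the two-sided completion of $\Gamma$, which is a Polish group. We write $|g|$ for the distance from $g$ to the identity $e$, in a compatible right-invariant metric bounded by $1$.

The orbit full group of $G$ depends on the spatial model, so the model has to be chosen with care. Following \cite{GTW05}, consider the functions $\phi\in\mathrm L^\infty(X)$ such that $\|\phi\circ\gamma-\phi\|_\infty\to0$ as $\gamma\to e$ in $\Gamma$. They form a $\Gamma$-invariant unital $C^*$-algebra. It contains $\mathbf 1_A$ for $A\in\mathcal F$, by (i), and it contains the set
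\[
\Lip=\{\phi:X\to[0,1]\text{ measurable}\mid\|\phi\circ\gamma-\phi\|_\infty\leqslant|\gamma|\text{ for all }\gamma\in\Gamma\}.
\]
Choose a countable set $\Lip_0\subseteq\Lip$ which is dense \emph{for convergence in measure}. Let $\mathcal D$ be the $\Gamma$-invariant unital $C^*$-algebra generated by $\Lip_0$ and the $\mathbf 1_A$ for $A\in\mathcal F$. It is separable, so $\mathcal D=C(Z)$ with $Z$ compact metrizable. The homomorphism $\Gamma\to\mathrm{Homeo}(Z)$ is continuous, and so it extends to a continuous action of $G$ on $Z$.

Evaluation gives a $\Gamma$-equivariant Borel injection of a conull subset of $X$ into $Z$, along which we push $\lambda$ forward. Let $Y$ be the union of the clopen subsets of $Z$ of finite measure. It is open and conull, $\lambda$ is a Radon measure on it, and $Y=Z$ when $\lambda$ is finite.

If $C$ is clopen and $\gamma_n\to g$, then $\mathbf 1_C\circ\gamma_n\to\mathbf 1_C\circ g$ uniformly, so $\gamma_n\inv C=g\inv C$ for large $n$. Hence $Y$ is $G$-invariant. Moreover, if $\phi$ is continuous and supported in a clopen set of finite measure, then
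\[
\int\phi\circ g\,d\lambda=\lim_n\int\phi\circ\gamma_n\,d\lambda=\int\phi\,d\lambda.
\]
So $G$ preserves $\lambda$, and its action on $Y$ is regular. From now on we identify $X$ with $Y$.

The next lemma is the reason for including $\Lip_0$ in the algebra.

\begin{lem}\label{lem: Lipschitz}
For every $\phi\in\Lip$ there is a conull set $X_\phi$ such that $|\phi(gx)-\phi(x)|\leqslant|g|$ whenever $g\in G$ and both $x$ and $gx$ lie in $X_\phi$.
\end{lem}

\begin{proof}
For $\phi\in\Lip_0\subseteq C(Z)$, the inequality holds at every point for $g\in\Gamma$, hence for $g\in G$ by continuity. In general, take for $X_\phi$ a conull set on which a sequence from $\Lip_0$ converges pointwise to $\phi$.
\end{proof}

\subsection{Identifying the two full groups}\label{sec: identification}

We use the notation of Remark~\ref{rem: regular}. Let $\widetilde\Gamma$ be the subgroup of $\widetilde{[\cR_G]}$ consisting of the $\Gamma$-valued maps, so that $\Phi(\widetilde\Gamma)=[\cS]$. For locally compact groups, a density result of the following kind appears in \cite{CLM18}.

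\begin{prop}\label{prop: density}
The subgroup $\widetilde\Gamma$ is dense in $\widetilde{[\cR_G]}$.
\end{prop}

\begin{proof}
Let $f\in\widetilde{[\cR_G]}$, $T=\Phi(f)$ and $0<r<1$. Choose disjoint sets $A_1,\dots,A_m$ of finite measure and $\gamma_1,\dots,\gamma_m\in\Gamma$ such that $\mu(\bigcup_iA_i)>1-r$ and $|f(x)\gamma_i\inv|<r$ on $A_i$.

Fix $i$, and put $B=\gamma_iA_i$ and $C=TA_i$. The measure-preserving bijection $\psi=T\gamma_i\inv:B\to C$ moves each point by an element $g\in G$ with $|g|<r$. We apply Lemma~\ref{lem: Hall} to the partial maps from $B$ to $C$ given by the elements $\gamma\in\Gamma$ with $|\gamma|<r$. To check its hypothesis, let $D\subseteq B$ be Borel and set
\[
\phi(y)=\inf\{|\gamma|\mid\gamma\in\Gamma,\ y\in\gamma D\},
\]
with $\inf\emptyset=1$. This function belongs to $\Lip$ and vanishes on $D$. By Lemma~\ref{lem: Lipschitz}, $\phi<r$ almost everywhere on $\psi(D)$. Thus $\psi(D)\subseteq N(D)$ up to a null set, and $\lambda(N(D))\geqslant\lambda(D)$.

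We obtain an injection from most of $\gamma_iA_i$ into $TA_i$, which we precompose with $\gamma_i$. The sets $TA_i$ are disjoint, so these injections can be put together. This yields a set $A'\subseteq\bigcup_iA_i$ with $\mu(A')>1-r$ and a Borel map $f':A'\to\Gamma$ such that $x\mapsto f'(x)x$ is injective and $|f'(x)f(x)\inv|<2r$ on $A'$. Closing up this injection gives an element of $[\cS]$, so $f'$ extends to an element of $\widetilde\Gamma$. As $r\to0$, these elements converge to $f$ in measure.
\end{proof}

\begin{thm}\label{thm: equality}
We have $\GG=[\cR_G]$.
\end{thm}

\begin{proof}
Let $T_n\to\id$ in $([\cS],\tau)$. For each $E\in\cE$, condition (iii) gives $T_nx\in\Gamma_Ex$ outside a set of measure $\omega_E(T_n)$, which tends to $0$. Choose measurably $f_n(x)\in\Gamma$ sending $x$ to $T_nx$, with $|f_n(x)|$ within $1/n$ of the infimum over such elements. Then $f_n\to e$ in measure. So the inclusion of $([\cS],\tau)$ in the Polish group $[\cR_G]$ is continuous, and extends to a continuous homomorphism $\GG\to[\cR_G]$. Both topologies refine the weak one, so this extension is the identity map. Hence $\GG\leqslant[\cR_G]$.

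Conversely, let $f_n\to e$ in $\widetilde\Gamma$. For each $E\in\cE$ we have $\omega_E(\Phi(f_n))\leqslant\mu(\{f_n\notin\Gamma_E\})\to0$. By Theorem~\ref{thm: local}, $\Phi(f_n)\to\id$ in $(\GG,\tau)$. So $\Phi:\widetilde\Gamma\to(\GG,\tau)$ is continuous. By Proposition~\ref{prop: density} it extends to a continuous homomorphism $\widetilde{[\cR_G]}\to\GG$. This extension agrees with $\Phi$, since both are continuous for the weak topology of the target. Hence $[\cR_G]\leqslant\GG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Lemma~\ref{lem: saturated} gives (1)$\Rightarrow$(2), and Theorem~\ref{thm: equality} gives (2)$\Rightarrow$(3). An isomorphism of atomless measured spaces can be modified on a null set so as to become a Borel bijection. Transporting the action along it gives (3)$\Rightarrow$(4). Orbit equivalence relations are analytic, so (4)$\Rightarrow$(1) follows from Proposition~\ref{prop: easy}.
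\end{proof}

\section{Recovering the equivalence relation}

\subsection{Fibered equivalence relations}

To compare two relations on a conull set, one has to deal with uncountably many bijections at once. We do so with two classical results.
\begin{itemize}
\item \emph{Kellerer's theorem} \cite[Prop.~3.5]{Kel84}. Let $\nu$ be a probability measure on a standard Borel space $Y$. If a Borel set $B\subseteq Y^2$ is null for every measure with both marginals equal to $\nu$, then $B\subseteq(N\times Y)\cup(Y\times N)$ for some null set $N$.
\item \emph{Rokhlin's theorem} \cite{Rok49}. Let $p:Z\to Y$ be a Borel map between standard Borel spaces, and let $\sigma$ be a finite measure on $Z$ whose conditional measures over $Y$ are atomless. Then $(Z,\sigma)$ is isomorphic to $(Y\times[0,1],p_*\sigma\otimes\Leb)$ by a map whose first coordinate is $p$.
\end{itemize}

\begin{defi}
A Borel equivalence relation $\cR$ on $(X,\lambda)$ is \textbf{fibered} if $(X,\lambda)$ can be identified with a product $(Y\times[0,1],\nu\otimes\Leb)$, with $\nu$ $\sigma$-finite, in such a way that $(y,s)$ and $(y,t)$ are $\cR$-equivalent for almost every $(y,s,t)$.
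\end{defi}

\begin{lem}\label{lem: fibered}
Let $\cR$ and $\cR'$ be Borel equivalence relations with $[\cR]\leqslant[\cR']$. If $\cR$ is fibered, then so is $\cR'$, and $\cR\subseteq\cR'$ on a conull set. In particular, if moreover $[\cR]=[\cR']$, then $\cR$ and $\cR'$ agree on a conull set.
\end{lem}

\begin{proof}
Almost every fiber has a conull $\cR$-class. So the rotations $(y,s)\mapsto(y,s+t\bmod1)$ lie in $[\cR]$, hence in $[\cR']$. By Fubini's theorem $\cR'$ is fibered for the same product structure.

Let $X_0$ be the conull set of points which are $(\cR\cap\cR')$-equivalent to almost every point of their fiber. Let $B$ be the Borel set of $(y,y')\in Y^2$ such that $((y,s),(y',t))\in\cR\setminus\cR'$ for almost every $(s,t)$. By transitivity, a pair of points of $X_0$ lies in $\cR\setminus\cR'$ if and only if its projection lies in $B$. It suffices to show that $B\subseteq(N\times Y)\cup(Y\times N)$ for some null set $N$.

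Suppose not. Apply Kellerer's theorem to a probability measure which is equivalent to $\nu$ and has bounded density, then restrict and rescale. This gives a non-zero finite measure $\sigma$ on $B$ whose marginals are $v_1\nu$ and $v_2\nu$, with $v_1,v_2\leqslant1/2$. By Rokhlin's theorem, $(B\times[0,1],\sigma\otimes\Leb)$ is isomorphic to each of the disjoint sets
\[
\{(y,t)\mid t<v_1(y)\}\qquad\text{and}\qquad\{(y,t)\mid1-t<v_2(y)\},
\]
over the first and the second projection $B\to Y$ respectively. Composing these isomorphisms gives a measure-preserving involution exchanging the two sets, almost all of whose edges project into $B$. It belongs to $[\cR]$ and not to $[\cR']$, a contradiction.
\end{proof}

\begin{lem}\label{lem: uncountable orbits}
If almost every orbit of a regular action of a Polish group $G$ is uncountable, then $\cR_G$ is fibered.
\end{lem}

\begin{proof}
Let $\Gamma$ be a countable dense subgroup of $G$. We start with a variant of an argument from \cite[Thm.~4.4]{CLM16}.

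\begin{claim}
For every Borel set $A$ of finite measure, $[\cR_G]$ contains involutions with support $A$ which are arbitrarily $\tau$-close to $\id$.
\end{claim}

\noindent\textbf{Proof of Claim.}
Let $O$ be a symmetric neighbourhood of $e$ in $G$. Take a maximal Borel matching of $A$ with edges of the form $\{x,\gamma x\}$, where $\gamma\in O\cap\Gamma$. By Remark~\ref{rem: regular}, it is enough to show that the set $A'$ of unmatched points is null. No element of $O\cap\Gamma$ sends a point of $A'$ to a different point of $A'$.

Let $(O_n)$ be a decreasing basis of symmetric neighbourhoods of $e$ with $O_n^2\subseteq O$. Almost every stabilizer is closed and not open. So for almost every $x\in A'$ we can choose measurably an element $\gamma_n(x)\in O_n\cap\Gamma$ which moves $x$. The map $x\mapsto\gamma_n(x)x$ is then injective on $A'$, with range disjoint from $A'$. It defines an involution $U_n$ with $U_nA'\cap A'=\emptyset$. By Remark~\ref{rem: regular}, $U_n\to\id$ weakly. So $A'$ is null.\hfill$\diamondsuit$

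\medskip
It suffices to show that $\cR_G$ is fibered on every set $A$ of positive finite measure. We construct commuting involutions $V_1,V_2,\dots$ in $[\cR_G]$, with support $A$, which define a free action of $\bigoplus_n\Z/2\Z$ on $A$. Let $\rho$ be a complete compatible metric for $\tau$. Suppose that $K_{n-1}=\langle V_1,\dots,V_{n-1}\rangle$ has been defined. Take an involution $U$ whose support is a fundamental domain for $K_{n-1}$ in $A$, and put
\[
V_n=\prod_{k\in K_{n-1}}kUk\inv.
\]
By the claim we can arrange that $\rho(kV_n,k)\leqslant2^{-n}$ for all $k\in K_{n-1}$.

The formula $a\mapsto\prod_nV_n^{a_n}$ then defines a continuous homomorphism from the compact group $K=\prod_n\Z/2\Z$ to $[\cR_G]$. By Mackey's point realization theorem \cite{Mac62}, it comes from a measure-preserving Borel action of $K$ on $A$. Almost every $K$-orbit is infinite. So the conditional measures over $A/K$, which are the invariant probability measures on the orbits, are atomless. By Fubini's theorem, $(x,kx)\in\cR_G$ for almost every $(x,k)$. Rokhlin's theorem, applied to $A\to A/K$, gives the required product structure.
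\end{proof}

\subsection{Orbit full groups of arbitrary Polish groups are complete invariants}\label{sec: invariants}

The next proposition was known for locally compact groups (\cite[Prop.~3.28]{CLM16}, \cite[Prop.~5.21]{Hoa25}).

\begin{prop}\label{prop: inclusion}
Consider a regular action of a Polish group $G$, and a Borel equivalence relation $\cR'$ with $[\cR_G]\leqslant[\cR']$. Then $\cR_G\subseteq\cR'$ on a conull set.
\end{prop}

\begin{proof}
An orbit is countable if and only if its stabilizers are open. So the union $D$ of the countable orbits is an invariant $F_\sigma$ set. On $D$, the $G$-orbits are the orbits of a countable dense subgroup $\Gamma$, and for almost every $x$ we have $(x,\gamma x)\in\cR'$ for all $\gamma\in\Gamma$. If $X\setminus D$ is not null, the action on it is regular with uncountable orbits, and Lemmas~\ref{lem: uncountable orbits} and~\ref{lem: fibered} apply there.
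\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
An isomorphism between ergodic full groups is the conjugation by a bijection $S$ which multiplies $\lambda$ by a constant. For a finite measure this is \cite[Thm.~2]{Dye63}. For an infinite one it follows from \cite[384D]{Fre02} and \cite[Prop.~5.22]{Hoa25}. Transporting the $G$-action along $S$ keeps it regular, so we may assume that $[\cR_G]=[\cR_H]$. Both relations are Borel on a conull set by Proposition~\ref{prop: easy}. Two applications of Proposition~\ref{prop: inclusion} show that they agree on a conull set.
\end{proof}

\subsection{Borel equivalence relations with Polish full groups}\label{sec: Borel relations}

\begin{proof}[Proof of Theorem~\ref{thmB}]
An orbit equivalence conjugates the full groups, so one direction follows from Proposition~\ref{prop: easy}. Conversely, suppose that $[\cR]$ has a Polish group topology. Being ergodic, it is Polishable. By Theorem~\ref{thmA} we may assume that $[\cR]=[\cR_G]$ for an action of the required kind. The union of the countable $G$-orbits is $[\cR_G]$-invariant, hence null or conull. It is not conull, since $[\cR]$ is not the full group of a countable Borel equivalence relation. By Lemmas~\ref{lem: uncountable orbits} and~\ref{lem: fibered}, $\cR_G$ and $\cR$ agree on a conull set.
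\end{proof}

\begin{rem}
The countable case has to be excluded from Theorem~\ref{thmB}. On $\{0,1\}^\N$ with a biased Bernoulli measure, eventual equality has the same measure-preserving full group as the smaller relation generated by the finitary permutations of coordinates. The two relations differ on every conull set. By Proposition~\ref{prop: inclusion}, the first is not orbit equivalent to any measure-preserving action of a Polish group. Its product with $\cI$ is, by Theorem~\ref{thmC}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thmC}]
For (1)$\Rightarrow$(2), use the groupoid of the action. For (2)$\Rightarrow$(3), apply Proposition~\ref{prop: easy} to the composition of the reduction with the projection $Y\times[0,1]\to Y$.

Assume (3). Theorem~\ref{thmA} gives an action on a compact space such that, after identifying the measured spaces, $[\cR\times\cI]=[\cR_G]$. Since $\cR\times\cI$ is fibered, Lemma~\ref{lem: fibered} yields (4).

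Finally, let $S$ be an orbit equivalence as in (4). By Fubini's theorem, there is $t\in[0,1]$ such that $S(y,t)$ is defined for almost every $y$. The map $y\mapsto S(y,t)$ is a reduction as required in (1).
\end{proof}

\section{A Polish full group which is not an orbit full group}\label{sec: exotic}

Let $K=(\Z/2\Z)^\N$. Let $Z=\R/\Z$ if we want a finite measure, and $Z=\R$ if we want an infinite one. We take for $(X,\lambda)$ the group $Z\times K$ with a Haar measure. Put $A_n=\{(t,x)\mid x_n=1\}$ and
\[
\HH=\{T\in\Aut(X,\lambda)\mid\mu(T\inv A_n\mathbin{\triangle}A_n)\to0\}.
\]
In the finite case, placing the binary digits of $t$ in the negative coordinates identifies $X$ with $\{0,1\}^\Z$, and $\HH$ with the group described in the introduction.

\begin{prop}\label{prop: H Polish}
The set $\HH$ is an ergodic Polishable full group, different from $\Aut(X,\lambda)$.
\end{prop}

\begin{proof}
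Let $C$ be the group of sequences $(B_n)$ in $\MAlg(X,\mu)$ with $\mu(B_n)\to0$, under symmetric difference. It is Polish for the metric $\sup_n\mu(B_n\mathbin{\triangle}B_n')$. The group $\Aut(X,\lambda)$ acts on $C$ by automorphisms. Since a convergent sequence together with its limit is compact, this action is separately continuous, hence continuous \cite[Thm.~9.14]{Kec95}.

The map $c(T)=(T\inv A_n\mathbin{\triangle}A_n)_n$ satisfies $c(ST)=T\inv c(S)\mathbin{\triangle}c(T)$. So $\HH=\{T\mid c(T)\in C\}$ is a group. The graph of $c$ over $\HH$ is a closed subgroup of the semidirect product of $\Aut(X,\lambda)$ and $C$, which shows that $\HH$ is Polishable.

If $T$ agrees with $T_k\in\HH$ on the piece $D_k$ of a countable partition, then $\mu(c(T)_n)=\sum_k\mu(D_k\cap c(T_k)_n)$, which tends to $0$ by dominated convergence. So $\HH$ is full. The translation by $(t,a)$ belongs to $\HH$ if and only if $a$ is finitely supported. Hence $\HH\neq\Aut(X,\lambda)$, and $\HH$ is ergodic because it contains a dense group of translations.
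\end{proof}

\begin{prop}\label{prop: H exotic}
A Borel equivalence relation $\cR$ such that $\HH\leqslant[\cR]$ has a conull class.
\end{prop}

\begin{proof}
Let $L$ be the set of $a\in K$ such that the translation by $(0,a)$ lies in $[\cR]$. It is a dense Borel subgroup of $K$. Suppose that $L\neq K$. Then $L$ is meager, by Pettis' theorem. By the usual description of meager subsets of the Cantor space, there are $z\in K$ and a partition of $\N$ into finite intervals $I_k$ such that no element of $L$ agrees with $z$ on infinitely many $I_k$.

Choose arcs $J_k\subseteq\R/\Z$ whose lengths tend to $0$ and which cover every point infinitely often. For $u\in\R/\Z$, let $a(u)\in K$ agree with $z$ on $I_k$ if $u\in J_k$, and vanish on $I_k$ otherwise. Then $a(u)\notin L$ for every $u$. Define $Q_u\in\Aut(X,\lambda)$ by
\[
Q_u(t,x)=(t,x+a(t+u)),
\]
where $t+u$ is taken modulo $1$. For $n\in I_k$, the set $Q_u\inv A_n\mathbin{\triangle}A_n$ is contained in $\{(t,x)\mid t+u\in J_k\}$, whose $\mu$-measure tends to $0$. Thus $Q_u\in\HH\leqslant[\cR]$ for every $u$.

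When $u$ is uniform, $Q_u$ has the same barycenter as the translation by $(0,a(u))$. This barycenter gives full measure to $\cR$, so $a(u)\in L$ for almost every $u$, a contradiction.

Therefore $L=K$, and every translation of $X$ belongs to $[\cR]$. By Fubini's theorem $\cR$ is conull in $X^2$, so it has a conull class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
By Proposition~\ref{prop: easy}, every orbit full group is the full group of a Borel equivalence relation. If it contains $\HH$, it equals $\Aut(X,\lambda)$ by Proposition~\ref{prop: H exotic}. The other assertions are in Proposition~\ref{prop: H Polish}.
\end{proof}

\end{document}
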